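# Non-Abelian Proca-Dirac-Higgs theory: existence of particle-like solutions and closing of the mass gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the spherically symmetric solutions of SU(2) Proca-Dirac-Higgs theory, which were previously known only numerically. We prove that particle-like solutions exist for every central value $\xi_0>0$ of the Higgs field. Among nodeless solutions with non-negative gauge function, the infimum $\Delta(\xi_0)$ of the energy is positive for every $\xi_0$ and is of exact order $1/\xi_0$ as $\xi_0\to\infty$. The conjectured global mass gap therefore does not exist. For a range of couplings that includes those used numerically, the energy can be made arbitrarily small even when the Proca monopole keeps a fixed amplitude. For the related Yang-Mills-Dirac system, we prove a mass gap for all regular radial solutions.

## I. Introduction

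Adding a mass term to a gauge theory gives a Proca theory. Its localized solutions have mostly been studied numerically. Dzhunushaliev, Folomeev and Makhmudov [1] coupled an SU(2) Proca field to a Higgs field and a nonlinear spinor field. They computed solutions made of a Proca monopole and a spinor lump, or "spinball". For several values $0.4<\xi_0<4.5$ of the central Higgs field they found a least energy $\Delta(\xi_0)$. Their main open question is whether $\Delta(\xi_0)$ stays away from zero as $\xi_0\to\infty$, and they gave numerical reasons to expect that it does.

Several other works bear on this question. Refs. [2,3] found numerically a lightest solution of the nonlinear Dirac equation. Ref. [4] proved that this equation has localized solutions. Refs. [5,6] constructed such solutions from the nonrelativistic limit, and Ref. [7] did so for the Dirac-Maxwell system. We use that method in Sec. III. Refs. [8,9] removed the Higgs field and the Proca mass from the model of Ref. [1] and again found a mass gap numerically. We know of no earlier proof of a gap for either coupled system.

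Here we answer the question of Ref. [1] in the negative. With $\Delta$ defined as in Sec. II, we prove

$$
\frac{c}{1+\xi_0}\le\Delta(\xi_0)\le C\left(\xi_0^{-1}+\xi_0^{-5/2}\right)\qquad\text{for all }\xi_0>0. \tag{1}
$$

Our aims are to (i) construct the solutions; (ii) prove a gap at fixed $\xi_0$; (iii) show that this gap closes as $\xi_0\to\infty$, also for solutions with a monopole of finite amplitude; and (iv) prove the gap observed in Refs. [8,9]. Section II gives the equations, Secs. III–VI treat (i)–(iv) in turn, and Sec. VII discusses the results.

## II. Equations for the Proca, Higgs and Dirac fields

We use the ansatz and dimensionless variables of Ref. [1], omit the tildes, and choose the unit of length so that $m_f=1$. The couplings $g,m,\Lambda,\lambda>0$ are fixed. Ref. [1] takes $g=1$, $m=3$, $\Lambda=1/9$, $\lambda=0.1$. The letters $c,C$ denote positive constants depending only on the couplings. Integrals without limits run over $(0,\infty)$.

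With $a=1-f$ and $s=u^2-v^2$, the field equations are

$$
-a''+\frac{a(1-a)(2-a)}{x^2}+(m^2\xi^2-\mu^2)a=g^2\frac{uv}{x}, \tag{2}
$$

$$
\xi''+\frac2x\xi'=\xi\left[\frac{a^2}{2x^2}+\lambda(\xi^2-M^2)\right]-\frac{g^2\Lambda}{8}\frac{s^2}{x^4}, \tag{3}
$$

$$
v'+\frac{fv}{x}=(E-1+\sigma)u,\qquad u'-\frac{fu}{x}=-(1+E-\sigma)v, \tag{4}
$$

where $\sigma=m^2\Lambda\,\xi s/x^2$ and $0<E<1$. As in Ref. [1], $\mu\ge0$ and $M>0$ are eigenvalues and may change from one solution to another. The asymptotic mass $\kappa$ of the vector field is given by $\kappa^2=m^2M^2-\mu^2>0$.

The energy is $W=4\pi w$, where

$$
w=\frac1{g^2}\left\{\int\left[a'^2+\frac{a^2(2-a)^2}{2x^2}+(m^2\xi^2-\mu^2)a^2\right]dx+D+U\right\}+EQ+V, \tag{5}
$$

$$
D=2m^2\!\int x^2\xi'^2,\quad U=m^2\lambda\!\int x^2(\xi^2-M^2)^2,\quad Q=\int(u^2+v^2),\quad V=\frac12\int\sigma s .
$$

We identify $v/x$ and $a/x$ with the radial vector fields $(v/x)\hat{\mathbf x}$ and $(a/x)\hat{\mathbf x}$. A solution is *particle-like* if $(u,v)\not\equiv0$ and the fields $u/x$, $v/x$, $a/x$, $\xi-M$ are smooth on $\mathbb R^3$ and lie in $H^2(\mathbb R^3)$. It then has the Taylor expansions at the origin used in Ref. [1]. It is *nodeless* if $u,v,a,\xi>0$ for $x>0$. Let $\mathcal N$ be the set of nodeless particle-like solutions with $f\ge0$, and put

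$$
\Delta(\xi_0)=\inf\{W:\ \text{solutions in }\mathcal N\text{ with }\xi(0)=\xi_0\}.
$$

The term $-\mu^2a^2$ makes the sign of (5) unclear. Multiplying (2) by $a$ and integrating gives

$$
\int\left[a'^2+\frac{a^2(1-a)(2-a)}{x^2}+(m^2\xi^2-\mu^2)a^2\right]dx=g^2\int\frac{uva}{x}\,dx. \tag{6}
$$

This eliminates $\mu$ from the energy:

$$
g^2w=T+D+U+g^2\left(\int\frac{uva}{x}\,dx+EQ+V\right),\qquad T=\int\frac{a^3(2-a)}{2x^2}\,dx. \tag{7}
$$

On $\mathcal N$ every term in (7) is non-negative.

## III. Particle-like solutions for arbitrary $\mu$ and $M$

Introduce

$$
\varepsilon=\sqrt{1-E^2},\quad y=\varepsilon x,\quad k=\frac\kappa\varepsilon,\quad n=\frac M\varepsilon,\quad \Gamma=m^2\Lambda M,\quad\gamma=\frac{g^2}{\Gamma},
$$

$$
\frac ux=\frac{\varepsilon P(y)}{\sqrt\Gamma},\quad \frac vx=\frac{\varepsilon^2R(y)}{\sqrt\Gamma},\quad a=y\,b(y),\quad \xi=M(1+z),\quad z=\frac{\zeta(y)}{n^2}.
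$$

Write $S=P^2-\varepsilon^2R^2$ and $\Sigma=(1+z)S$. In this section primes denote $d/dy$. Equations (2)–(4) become

$$
R'+\frac{2R}{y}+\frac{P}{1+E}=bR+\Sigma P,\qquad P'+(1+E)R=-bP+\varepsilon^2\Sigma R, \tag{8}
$$

$$
(k^2-\nabla^2)b=\left[\frac{3b}{y}-b^2-m^2(2+z)\zeta\right]b+\gamma PR, \tag{9}
$$

$$
(2\lambda-n^{-2}\nabla^2)\zeta=-\tfrac12(1+z)b^2-\lambda(3z+z^2)\zeta+\frac{\gamma S^2}{8m^2n^2}. \tag{10}
$$

Here $P,\zeta$ are radial scalars and $R,b$ are radial vector fields, so that $\nabla^2b=b''+2b'/y-2b/y^2$. The energy (7) becomes

$$
\begin{aligned}
w={}&\frac{\varepsilon}{g^2}\int\left[\frac{a^3(2-a)}{2y^2}+\frac{2m^2}{n^2}y^2\zeta'^2+m^2\lambda y^2(2+z)^2\zeta^2\right]dy\\
&+\frac1{\Gamma\varepsilon}\int y^2\left[E(P^2+\varepsilon^2R^2)+\varepsilon^2\left(\tfrac12\Sigma S+bPR\right)\right]dy .
\end{aligned} \tag{11}
$$

We work in Sobolev spaces of radial fields on $\mathbb R^3$. Recall that $H^2\subset L^\infty$ is an algebra, that $H^2\cdot H^1\subset H^1$, and that $y|h(y)|\le C\|h\|_{H^1}$ for radial $h$. For $\mathbf b=b\hat{\mathbf y}$ we have

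$$
(b/y)\,\mathbf b=\tfrac12\left[(\nabla\!\cdot\mathbf b)\mathbf b-(\mathbf b\cdot\nabla)\mathbf b\right].
$$

Hence the right-hand sides of (8)–(10) are polynomial maps $H^l\to H^{l-1}$ for $l\ge2$, and those of (8) and (10) preserve $H^l$. By elliptic regularity every $H^2$ solution is smooth.

We need one published result [10,11]. The equation $-\nabla^2\Psi+\Psi=\Psi^3$ on $\mathbb R^3$ has a unique positive radial decaying solution. It satisfies $\Psi(0)>1$ and $\Psi'<0$ for $y>0$. The operator $-\nabla^2+1-3\Psi^2$ is an isomorphism from radial $H^2$ to radial $L^2$.

Put $P_0=\Psi/\sqrt2$ and $R_0=-P_0'/2$. Let $|b|_*$ be the norm of multiplication by $b$ from $H^2$ to $H^1$. It is at most $C\|b\|_{H^2}$ and at most $C\|b\|_{W^{1,\infty}}$.

**Lemma 1.** *There is $\eta_0>0$ with the following property. If $b,z\in H^2$ and $\eta=\varepsilon+|b|_*+\|z\|_{H^2}\le\eta_0$, then (8) has a solution within $C\eta$ of $(P_0,R_0)$ in $H^2$. It is uniformly Lipschitz in $(\varepsilon,b,z)$, and $P,R>0$ for $y>0$.*

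*Proof.* At $\eta=0$ the pair $(P_0,R_0)$ solves (8). The linearized system with data $F,G\in H^1$ is

$$
\nabla\!\cdot r+\tfrac12(1-3\Psi^2)p=F,\qquad \nabla p+2r=G .
$$

Eliminating $r$ gives $(-\nabla^2+1-3\Psi^2)p=2F-\nabla\!\cdot G$, which has a unique solution $p\in H^2$. Then $r$ and $\nabla\!\cdot r$ lie in $H^1$ and $r$ is curl-free, so $r\in H^2$. The implicit function theorem gives the solution and its dependence on the data.

For the signs, choose $0<y_1<y_2$ with $\Psi(y_1)>1>\Psi(y_2)$. For small $\eta$, uniform closeness gives $P>0$ on $[0,y_2]$ and $R>0$ on $[y_1,y_2]$. It also shows that $\Sigma-1/(1+E)$ is positive on $[0,y_1]$ and negative on $[y_2,\infty)$. The identity

$$
\left(y^2e^{-\int_0^yb}R\right)'=y^2e^{-\int_0^yb}\left(\Sigma-\frac1{1+E}\right)P
$$

gives $R>0$ on $(0,y_1]$. For $y\ge y_2$,

$$
(y^2PR)'=y^2\left[\left(\Sigma-\frac1{1+E}\right)P^2-(1+E-\varepsilon^2\Sigma)R^2\right]<0,
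$$

because $P$ and $R$ cannot vanish together. Since $y^2PR\to0$ at infinity, $PR>0$ on $[y_2,\infty)$. ∎

The sign of $a$ will come from rewriting (9) as

$$
-a''+qa=\gamma yPR>0,\qquad q=\frac{(1-a)(2-a)}{y^2}+k^2+m^2(2+z)\zeta . \tag{12}
$$

By (12), $a$ cannot have a non-positive minimum at a point $y>0$ where $q>0$.

**Theorem 1.** *There is $\delta_0>0$, depending only on the couplings, with the following property. Let $M>0$, $0\le\mu<mM$, and*

$$
\delta=\frac{\sqrt{1-E^2}}{\min\{1,\kappa,\kappa\sqrt M\}}\le\delta_0 .
$$

*Then (2)–(4) have a solution in $\mathcal N$. It depends continuously on $(\mu,M,E)$, satisfies $|\xi/M-1|<1/2$, and has energy*

$$
W=\frac{\tfrac12\|\Psi\|^2_{L^2(\mathbb R^3)}+O(\delta)}{m^2\Lambda M\sqrt{1-E^2}}, \tag{13}
$$

*where the error is uniform in $\mu$ and $M$.*

*Proof.* Since $k\le mn$, we have

$$
\varepsilon\le\delta,\qquad k^{-1}\le\delta,\qquad n^{-1}\le m\delta,\qquad \frac{\gamma}{m^2n^2}\le\frac{\gamma}{k^2}\le C\delta^2 .
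$$

The operator $(k^2-\nabla^2)^{-1}$ has norm at most $k^{-2}$ on $H^2$, and at most $C/k$ from $H^1$ to $H^2$. The operator $(2\lambda-n^{-2}\nabla^2)^{-1}$ has norm at most $1/(2\lambda)$ on $H^2$.

Insert the solution of Lemma 1 into (9) and (10), and invert their left-hand sides. This defines a map of $(b,\zeta)$ on the ball $\|b\|_{H^2}+\|\zeta\|_{H^2}\le\delta$. Its value at the origin has norm at most $C\gamma/k^2$. Its Lipschitz constant is at most $C\delta$, because every term is either at least quadratic in $(b,\zeta)$ or carries a factor $O(\gamma/k^2)$. For small $\delta_0$ it is therefore a contraction of the ball. The fixed point is continuous in the parameters and satisfies

$$
\|b\|_{H^2}+\|\zeta\|_{H^2}\le C\gamma/k^2\le C\delta^2 .
$$

It follows that $|a|<1$, $|z|<1/2$ and $q>0$. Since $a$ vanishes at $0$ and at infinity, (12) gives $a>0$. Thus the solution lies in $\mathcal N$.

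The first line of (11) is $O(\varepsilon\gamma/k^2)=O(\varepsilon/\Gamma)$. The second is $(\Gamma\varepsilon)^{-1}\left[\int y^2P_0^2\,dy+O(\delta)\right]$. This proves (13). ∎

Formula (13) confirms for this family the divergence of the energy as $E\to1$ seen in Ref. [1], and gives its rate.

## IV. Lower bound on the energy spectrum for fixed $\xi_0$

The main step is an estimate for the Dirac equation alone. Put $\rho=u^2+v^2$ and $j=2uv$. From (4),

$$
s'=\frac{2f\rho}{x}-2Ej,\qquad j'=2Es-2(1-\sigma)\rho,\qquad \rho'=\frac{2fs}{x}-2(1-\sigma)j. \tag{14}
$$

The first of these equations does not contain the self-interaction $\sigma$. This allows us to bound $s$ without knowing $\sigma$.

**Lemma 2.** *Let $f(0)=1$ and $\mathcal A=\int f'^2\le1/16$. Let $(u,v)\not\equiv0$ be a square-integrable solution of (4) with $\sigma=G(x)s/x^2$ and $|G|\le G_*$. Assume that $u,v$ are $O(x)$ at the origin and tend to zero at infinity. Put*

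$$
\alpha=\sup_{x>0}\frac{\max(-f,0)}{x},\qquad J=\int|j|\le Q,\qquad Y=EJ+\alpha Q .
$$

*Then $\alpha\le\mathcal A/4$, $Y>0$, and*

$$
0<\frac{s(x)}{x^2}\le6\,\frac{s(t)}{t^2}\quad\text{for }0<x\le t\le\tfrac12, \tag{15}
$$

$$
\sup\frac{|s|}{x^2}\le48Y,\qquad\int\frac{|s|}{x^2}\le28Y. \tag{16}
$$

*If also $96G_*Y\le1$, then*

$$
\sup u^2\le\frac{5Y}{2E},\qquad\int v^2\le\frac{140\,G_*Y^2}{E},\qquad (EJ)^2\le560\,G_*EQ\,Y^2. \tag{17}
$$

*Proof.* The Cauchy-Schwarz inequality gives $|1-f|\le\sqrt{\mathcal Ax}\le1+\mathcal Ax/4$. Hence $\alpha\le\mathcal A/4$ and $|1-f|\le\sqrt x/4$.

On $(0,\frac12]$ we have $f/x>1$, so $s'\ge2(f/x-1)\rho>0$. Thus $s>0$ there, and $s'\ge2(f/x-1)s$. It follows that $e^{\sqrt x+2x}s/x^2$ is nondecreasing on this interval. Since $e^{1+1/\sqrt2}<6$, we obtain (15).

For all $x$ we have $s'\ge-2\alpha\rho-2E|j|$. Integrating from $0$ and from infinity gives $|s|\le2Y$, so $Y>0$. We get (16) by using (15) with $t=\frac12$ for $x\le\frac12$, and $|s|\le2Y$ for $x\ge\frac12$.

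Now let $96G_*Y\le1$, so that $|\sigma|\le\frac12$. Then

$$
(u^2)'=\frac{2fu^2}{x}-(1+E-\sigma)j\ge-2\alpha\rho-\tfrac52|j| .
$$

Integrating from infinity gives the first bound in (17). Next, $\int j'=0$ gives

$$
\tfrac12\int v^2\le\int(1+E-\sigma)v^2=\int(\sigma-1+E)u^2\le28\,G_*Y\sup u^2,
$$

which is the second bound. The third follows from $J^2\le4Q\int v^2$. ∎

If $f\ge0$, then $\alpha=0$ and $0<Y=EJ\le EQ$. The inequality $560\,G_*EQ<1$ would then make (17) applicable and contradict its last bound. Therefore

$$
f\ge0,\quad\mathcal A\le\tfrac1{16}\quad\Longrightarrow\quad EQ\ge\frac1{560\,G_*}. \tag{18}
$$

For $f\equiv1$ and constant $G>0$, this proves the gap of the free spinball [2,3], for any number of nodes.

**Theorem 2.** *Let $K=\max\{1,\,m/\sqrt\lambda,\,\lambda/m^2\}$. Every solution in $\mathcal N$ with $\xi(0)=\xi_0$, whatever its values of $\mu$, $M$ and $E$, satisfies*

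$$
W\ge4\pi\min\left\{\frac1{16Kg^2},\ \frac1{750\,m\Lambda(1+m\xi_0)}\right\}. \tag{19}
$$

*Proof.* We may assume $g^2w\le1/(16K)$. By (7), each of $T,D,U$ is then at most $1/(16K)$.

We first bound $\mathcal A$. Since $0\le a\le1$, we have $\int a^4/x^2\le2T$. Also $m^2\xi^2-\mu^2\ge-m^2|\xi^2-M^2|$. Thus (6) and (7) give

$$
\mathcal A\le g^2\!\int\frac{uva}{x}+m^2\!\int|\xi^2-M^2|\,a^2\le g^2\!\int\frac{uva}{x}+\frac m{\sqrt\lambda}\sqrt{2TU}\le Kg^2w\le\frac1{16}.
$$

Next we bound $\xi$. By (3),

$$
(x^2\xi')'\le x^2h\,\xi,\qquad h=\frac{a^2}{2x^2}+\lambda|\xi^2-M^2| .
$$

Two integrations give $\xi(x)\le\xi_0+\int_0^xt\,h(t)\xi(t)\,dt$. Using $a^2\le\mathcal Ax$, we find

$$
\int_0^1x\,h\,dx\le\frac{\mathcal A}2+\frac{\sqrt{\lambda U}}m\le\frac9{32}.
$$

Gronwall's inequality gives $\xi\le e^{9/32}\xi_0\le\frac43\xi_0$ on $[0,1]$. For $x\ge1$ we have $|\xi(x)-\xi(1)|\le\sqrt{D/2}/m<1/m$.

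We may therefore take $G_*=\frac43m\Lambda(1+m\xi_0)$ in (18). Since $w\ge EQ$, this proves (19). ∎

The same argument gives a gap for each fixed Lagrangian. Assume again that $g^2w\le1/(16K)$. At a maximum of $\xi$ above $M$, Eqs. (3) and (16) give

$$
\lambda(\xi-M)^3\le\tfrac18g^2\Lambda(48w)^2 .
$$

Hence $\xi\le M+C$, and (18) yields $W\ge c/(1+M)$ on $\mathcal N$.

## V. Behaviour of the mass gap for large $\xi_0$

### A. Proof of the estimate (1)

The lower bound in (1) is Theorem 2. For the upper bound, fix $\xi_0>0$ and apply Theorem 1 with

$$
M\in[\xi_0/2,\,2\xi_0],\qquad\kappa=mM/2,\qquad\varepsilon=c\min\{1,\xi_0^{3/2}\},
$$

where $c$ is so small that $\delta\le\delta_0$ throughout. The value $\xi(0)$ is continuous in $M$. It is below $\xi_0$ at $M=\xi_0/2$ and above $\xi_0$ at $M=2\xi_0$, so it equals $\xi_0$ for some $M$. By (13), that solution has $W\le C/(\xi_0\varepsilon)$. This proves (1).

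In particular, **there are nodeless particle-like solutions of arbitrarily small positive energy, and there is no global mass gap.**

### B. Solutions with a monopole of finite amplitude

In the solutions just used, the vector field is weak and is induced by the spinor. One might hope that a gap survives among solutions in which the monopole supports itself. Indeed, the evidence in Ref. [1] is that, at fixed $f''(0)$ and $E$, the spinball energy seems to tend to zero while the monopole energy tends to a constant. We now prove such behaviour at fixed $\kappa$ and $E$, and show that the constant can be arbitrarily small.

Assume $\nu=m^2/(2\lambda)-1>0$. In Ref. [1], $\nu=44$. As usual, a heavy Higgs field produces an effective self-interaction of the vector field. Here (10) gives $\zeta\to-b^2/(4\lambda)$ as $M\to\infty$, and (9) with $k=1$ becomes

$$
-a''+\frac{2a}{y^2}+a=\frac{3a^2+\nu a^3}{y^2}. \tag{20}
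$$

This is the Euler-Lagrange equation, on $H^1_0(0,\infty)$, of

$$
I(a)=\|a\|^2-\int\frac{2a^3+\frac\nu2a^4}{y^2}\,dy,\qquad\|a\|^2=\int\left(a'^2+\frac{2a^2}{y^2}+a^2\right)dy .
$$

We also regard $I$ as a function of $b=a/y$.

**Ground states.** We use Nehari's method. Let $\mathcal M=\{a\ne0:I'(a)a=0\}$ and $d=\inf_{\mathcal M}I$. Each ray from the origin meets $\mathcal M$ once, at the maximum of $I$ along it. On $\mathcal M$ the norm is bounded away from zero, and

$$
I(a)=\tfrac13\|a\|^2+\tfrac\nu6\int\frac{a^4}{y^2},\qquad I''(a)[a,a]=-2\|a\|^2-2\nu\int\frac{a^4}{y^2}<0. \tag{21}
$$

Since $|a|\le\|a\|\min(1,\sqrt y)$, the nonlinear integrals are weakly continuous. A weak limit $a$ of a minimizing sequence is therefore nonzero. It satisfies $\max_{\tau>0} I(\tau a)\le d$, with strict inequality unless the convergence is strong. Hence the minimizers form a nonempty compact set, and $d>0$.

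By (21) the minimizers solve (20). They are non-negative, since otherwise replacing $a$ by $|a|$ would lower $I$ along the ray. Uniqueness for the differential equation then makes them positive.

Near the origin $|b|\le Cy^{-1/2}$, so the nonlinear term in the equation for $b$ lies in $L^p_{\rm loc}$ for every $p<3/2$. Elliptic regularity gives first $b\in L^{p}_{\rm loc}$ for every finite $p$, then $b\in H^2$, and then uniform bounds in every $H^l$. Thus the set of minimizers is compact in $H^3$. We choose a minimizer $a_*=yb_*$ for which $b_*'(0)$ is largest.

The trial function $a=y^2e^{-2y}$ has $\|a\|^4=40\int a^4/y^2$. Dropping the cubic term in $I$, we obtain

$$
d\le\frac{20}\nu,\qquad\max a_*^2\le\tfrac12\|a_*\|^2\le\tfrac32d\le\frac{30}\nu. \tag{22}
$$

**Theorem 3.** *Let $m^2>2\lambda$. There is $c_0>0$ with the following property. Fix $E$ and $\kappa$ with $\varepsilon\le c_0$ and $0<\kappa\le c_0\varepsilon$. For all sufficiently large $\xi_0$ there is a nodeless particle-like solution with these values of $E$ and $\kappa$ and with $\xi(0)=\xi_0$. As $\xi_0\to\infty$,*

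$$
1-f(x)\to a_*(\kappa x)\ \text{ uniformly},\qquad EQ+V\to0,\qquad W\to\frac{4\pi d}{g^2}\,\kappa. \tag{23}
$$

*If $\nu>30$, as in Ref. [1], these solutions lie in $\mathcal N$.*

*Proof. Step 1: reduction to an equation for $b$.* Put $b_k(y)=kb_*(ky)$. Then $|b_k|_*\le Ck$. For small $c_0$, Lemma 1 applies to all $b$ in a fixed small $H^2$ ball around $b_k$, provided $z$ is small.

Let $M\to\infty$ with $\varepsilon$ and $k$ fixed, so that $n\to\infty$ and $\gamma\to0$. In (10), all terms on the right except $-b^2/2$ carry a factor $n^{-2}$. Thus (10) determines $\zeta$ by contraction in a fixed ball of $H^2$. Moreover,

$$
\left\|(2\lambda-n^{-2}\nabla^2)^{-1}-(2\lambda)^{-1}\right\|_{H^2\to L^2}\le Cn^{-2}.
$$

Hence $\zeta+b^2/(4\lambda)$ tends to zero in $L^2$, as does its Lipschitz constant with respect to $b\in H^2$. After the dilation that sends $b_k$ to $b_*$, Eq. (9) takes the form

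$$
\mathcal F(b):=(1-\nabla^2)b-\left(\frac{3b}y+\nu b^2\right)b=\mathcal E_M(b). \tag{24}
$$

The error $\mathcal E_M:H^2\to L^2$ is continuous in $M$ and tends to zero in Lipschitz norm near $b_*$. For the product $\langle h_1,h_2\rangle=\int y^2h_1h_2\,dy$, the gradient of $I$ is $2\mathcal F$.

*Step 2: a possible degeneracy of $b_*$.* The operator $\mathcal F'(b_*)$ is self-adjoint and Fredholm. A regular solution of the linearized equation is determined by its derivative at the origin, so the kernel has dimension at most one. If the kernel is trivial, omit this step and the variable $t$ below.

Otherwise let $\chi$ span the kernel, with $\langle\chi,\chi\rangle=1$. Then $\chi'(0)\ne0$. The following argument is a direct version of the known fact that an isolated mountain-pass point has nonzero degree [12].

Let $\Pi$ be the orthogonal projection onto $\chi^\perp$. The implicit function theorem gives an analytic curve $b_t\in b_*+t\chi+\chi^\perp$ with $\Pi\mathcal F(b_t)=0$ and tangent $\chi$ at $t=0$. The function $\Phi(t)=I(b_t)$ is analytic, and $\Phi'(t)=2\langle\mathcal F(b_t),\chi\rangle$.

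Put $e=\Pi b_*$. By (21),

$$
I''(b_*)[e,e]=I''(b_*)[e,b_*]=I''(b_*)[b_*,b_*]<0 .
$$

So, for small $t$, the function $I$ is concave on a short segment $b_t+\tau e$ of fixed length, and this segment crosses $\mathcal M$. On the segment, $I$ is stationary at $\tau=0$, because $e\perp\chi$. Therefore $\Phi(t)\ge d=\Phi(0)$.

If $\Phi$ were constant, all $b_t$ would be minimizers. By (20) they would form an analytic curve in $H^3$, with $\partial_tb_t'(0)=\chi'(0)\ne0$ at $t=0$. This contradicts the choice of $b_*$. Analyticity now gives

$$
\Phi'(-t_0)<0<\Phi'(t_0)\qquad\text{for every small }t_0>0. \tag{25}
$$

*Step 3: the full system.* For large $M$, the equation $\Pi(\mathcal F-\mathcal E_M)(b)=0$ has a solution $b_{t,M}\in b_*+t\chi+\chi^\perp$, obtained by contraction. It is continuous in $(t,M)$ and tends to $b_t$ uniformly as $M\to\infty$. Two scalar equations remain:

$$
\langle(\mathcal F-\mathcal E_M)(b_{t,M}),\chi\rangle=0,\qquad\xi(0)-\xi_0=0 .
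$$

Consider the rectangle $|t|\le t_0$, $\xi_0/2\le M\le2\xi_0$, with $\xi_0$ large. By (25), the first function has opposite signs on the sides $t=\pm t_0$. Since $z\to0$, the second has opposite signs on the other two sides. The Poincaré-Miranda theorem gives a common zero. Letting $t_0\to0$ slowly as $\xi_0\to\infty$ and undoing the dilation, we obtain solutions with $b\to b_k$ in $H^2$. In particular, $a\to a_*(ky)=a_*(\kappa x)$ uniformly.

*Step 4: signs and energy.* Lemma 1 gives $u,v>0$, and clearly $\xi>0$. The fields $b$ and $\zeta$ are bounded in $H^2$. Hence $q>0$ in (12) outside a fixed compact subinterval of $(0,\infty)$. On that subinterval $a>0$ by uniform convergence, so (12) gives $a>0$ everywhere. If $\nu>30$, then $a<1$ by (22).

The second line of (11) is $O(1/M)$, and so is $EQ+V$. The first line tends to

$$
\frac{\varepsilon k}{g^2}\int\frac{a_*^3+\frac\nu2a_*^4}{y^2}\,dy=\frac{\kappa\,d}{g^2},
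$$

where we used $I'(a_*)a_*=0$. This proves (23). ∎

The limiting amplitude $\max a_*$ does not depend on $\kappa$, whereas the limiting energy is proportional to $\kappa$. Taking $\kappa$ small and then $\xi_0$ large gives arbitrarily light solutions whose monopole has essentially fixed amplitude.

## VI. Mass gap for the monopole without a Higgs field

The gap closes because the effective spinor coupling $m^2\Lambda\xi$ grows with $\xi_0$. In the model of Refs. [8,9] this coupling is constant. That model consists of (4) with $\sigma=\Lambda s/x^2$, together with

$$
-f''+\frac{f(f^2-1)}{x^2}+g^2\frac{uv}x=0. \tag{26}
$$

Its energy is $W=4\pi w$, where

$$
w=\frac A{g^2}+EQ+V,\qquad A=\int\left[f'^2+\frac{(f^2-1)^2}{2x^2}\right]dx .
$$

Here no sign conditions are needed.

**Theorem 4.** *Consider any solution of this model with $0<E<1$ and $(u,v)\not\equiv0$ that is regular at the origin, with $f(0)=1$, and has $u,v\to0$ at infinity. Then*

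$$
W\ge4\pi\min\left\{\frac1{16g^2},\ \frac1{40000\,\Lambda}\right\}.
$$

*Proof.* Suppose not. Then $\mathcal A\le A\le1/16$, and Lemma 2 applies with $G_*=\Lambda$.

*Case $E\le\frac12$.* We have $\int x^2\sigma^2=2\Lambda V$, so $\int_{1/4}^\infty\sigma^2\le32\Lambda V$. By (15), $\int_0^{1/4}\sigma^2\le36\int_{1/4}^{1/2}\sigma^2$. Thus

$$
\int\sigma^2\le1184\,\Lambda V<\tfrac1{32}.
$$

Put $Z=\int|\sigma|\rho$. Integrating the second equation in (14) gives $Q\le Z+EQ$, so $0<Q\le2Z$. In the third equation, $fs\ge0$ for $x\le\frac12$, and $|f|/x\le\frac52$ for $x\ge\frac12$. Integrating it from infinity gives $\sup\rho\le7Q+2Z\le16Z$. Therefore

$$
Z^2\le Q\,\sup\rho\int\sigma^2\le32Z^2\int\sigma^2<Z^2,
$$

which is impossible.

*Case $E>\frac12$.* Now $Q\le2w$ and $Y\le2Q$, so (17) applies. Since $560\Lambda EQ<\frac14$, its last bound gives $EJ\le Y/2$. Hence $Y\le2\alpha Q\le AQ/2$. The other two bounds give

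$$
\int j^2\le4\sup u^2\int v^2\le5600\,\Lambda Y^3\le700\,\Lambda A^3Q^3 .
$$

Equation (26) implies the scaling identity

$$
\frac d{dx}\left[xf'^2-\frac{(f^2-1)^2}{2x}\right]=f'^2+\frac{(f^2-1)^2}{2x^2}+g^2jf' .
$$

The bracket vanishes at the origin. It also tends to zero along a sequence going to infinity, because $A$ is finite. Thus $A=-g^2\int jf'$, and the Cauchy-Schwarz inequality gives

$$
A\le g^4\int j^2\le700\,(\Lambda Q)(g^2Q)^2A^3 .
$$

Since $\Lambda Q\le1/20000$, $g^2Q\le1/8$ and $A\le1/16$, this forces $A=0$. Then $Y=0$, contrary to Lemma 2. ∎

## VII. Discussion and conclusions

We have determined how the least energy of nodeless Proca-Dirac-Higgs solutions behaves at large $\xi_0$. Ref. [1] attributed the gap to the nonlinear spinor field, and inequality (18) makes this precise. The same mechanism rules out a global gap. The spinball energy is inversely proportional to the Higgs field, while the monopole energy is set by the mass $\kappa$, which the eigenvalue $\mu$ can make arbitrarily small.

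To summarize:

- Nodeless particle-like solutions exist for all positive couplings, for every pair $(\mu,M)$ with $0\le\mu<mM$, and for every prescribed $\xi_0>0$.
- The gap $\Delta(\xi_0)$ is positive for every $\xi_0$, with the explicit bound (19).
- For $\xi_0\ge1$ one has $c/\xi_0\le\Delta(\xi_0)\le C/\xi_0$, so the global gap conjectured in Ref. [1] does not exist.
- For $m^2>2\lambda$, the gap also closes among solutions with a self-supported monopole of fixed amplitude.
- The Yang-Mills-Dirac model of Refs. [8,9] has a gap for all regular radial solutions with $0<E<1$, including excited ones.

All these results concern classical fields within the spherically symmetric ansatz. Theorem 2 uses the sign conditions that define $\mathcal N$, and we do not claim that every solution computed in Ref. [1] satisfies them. The absence of a global gap does not depend on those conditions, since it holds in any class containing the solutions constructed here. We have not shown that the infimum $\Delta(\xi_0)$ is attained, and our constants are not optimal.
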